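\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{questions}[proposition]{Questions}
\newcommand{\CC}{\mathbb{C}}\newcommand{\GG}{\mathbb{G}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}\newcommand{\NN}{\mathbb{N}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rM}{\mathrm{M}}\newcommand{\rN}{\mathrm{N}}
\newcommand{\bh}{\boldsymbol{h}}\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ii}{\mathrm{i}}\newcommand{\ee}{\mathrm{e}}\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
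\newcommand{\is}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Linf}{\mathsf{L}^{\infty}}\newcommand{\Ltwo}{\mathsf{L}^{2}}
\DeclareMathOperator{\B}{B}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pol}{Pol}\DeclareMathOperator{\SU}{SU}
\numberwithin{equation}{section}

\title[Compact quantum groups from trees]{Compact quantum groups from trees and injective factors $\mathsf{L}^{\infty}(\mathbb{G})$ which are not Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each integer $r\geq2$ we construct a co-amenable compact matrix quantum group from the automorphism group of the $(r^2+1)$-regular tree. It is not of Kac type, although no $q$-deformation enters the construction. We show that its von Neumann algebra is the injective factor of type $\mathrm{II}_\infty$ and compute the density of its Haar measure. From these quantum groups we obtain continuum many injective factors of the form $\Linf(\GG)$ which are not infinite tensor products of type $\mathrm{I}$ factors.

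In the last section we prove that continuum many injective factors of type $\mathrm{III}_0$ arise from compact \emph{matrix} quantum groups, and that every type $\mathrm{III}$ factor arising from a compact matrix quantum group has countable invariant $T$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An amenable discrete group with infinite conjugacy classes always produces the same factor. Duals of compact quantum groups produce many injective factors, and it is natural to ask which ones. By the work of Connes, Krieger and Haagerup, an injective factor with separable predual is an Araki--Woods factor, i.e.~an infinite tensor product of type $\mathrm{I}$ factors (\cite{AW}), unless it is of type $\mathrm{III}_0$. In that type there are others (\cite{Krieger,Connes,CW}). In this paper we show that compact quantum groups reach beyond the Araki--Woods class: there are continuum many pairwise non-isomorphic injective factors $\Linf(\GG)$ which admit no such decomposition. The proof rests on a new family of quantum groups, built from trees.

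Fima realized factors of all types $\mathrm{III}_\lambda$ by non-compact quantum groups (\cite{Fima}). In the compact case Krajczok and Wasilewski obtained the injective factor of type $\mathrm{II}_\infty$ from a bicrossed product of $\SU_q(2)$ (\cite{KW}). Taking infinite products of these, Krajczok and So\l tan realized the injective factors of type $\mathrm{III}_\lambda$ for $\lambda>0$ and uncountably many of type $\mathrm{III}_0$ (\cite{KS}). They posed two questions. The first, on inner scaling groups, has been settled by Krajczok (\cite{Kr}). The second concerns the type $\mathrm{III}_0$ factors which can occur, and it is our starting point. The Haar measure of each building block in \cite{KS} is the product of a state on $\B(\ell^2)$ and the trace on the injective $\mathrm{II}_1$ factor, so all injective factors found there are Araki--Woods factors.

The co-amenable quantum groups not of Kac type which we know from the literature are all assembled from $q$-deformations. For the fusion rules and dimensions of $\SU(n)$ this is unavoidable (\cite{NY}). Now the logarithm of the density of the Haar measure of $\SU_q(2)$ is geometrically distributed: it moves in steps of length $\ell=-2\log|q|$, and a step has probability $\ee^{-\ell}$. For our quantum group $\GG_r$ a step of length $\log r$ has probability close to $\frac12$, however large $r$ is. Infinite products of the $\GG_r$ are therefore governed by fair coins. A bicrossed product by $\ZZ_2$ then records the parity of the number of heads, and this rules out every infinite tensor product decomposition.

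The representation category of $\GG_r$ is the one attached by Arano and Vaes to a totally disconnected group and a compact open subgroup (\cite{AV}), and our model of $\Linf(\GG_r)$ follows their description of the symmetric enveloping algebra. Rollier and Vaes obtained quantum groups of Kac type from related categories of Cayley graphs (\cite{RV}). The new ingredient here is the fiber functor, which comes from a trace scaling action of a non-unimodular subgroup. Two-point extensions were used to test approximate transitivity by Giordano and Handelman (\cite{GH}); we give a direct proof for the extension we need.

The paper is organized as follows. Section \ref{sFlows} collects facts about flows of weights. In Section \ref{sTrees} we construct $\GG_r$ and identify its von Neumann algebra and Haar measure (Theorem \ref{thmTree}). The main result, Theorem \ref{thmMain}, is proved in Section \ref{sMain}.

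Section \ref{sMatrix} is independent of Sections \ref{sTrees} and \ref{sMain}. All examples of type $\mathrm{III}_0$ mentioned above are infinitely generated, and there we turn to matrix quantum groups. Theorem \ref{thmMatrix} realizes every ergodic linear flow on a torus as a flow of weights. Theorem \ref{thmCountable} is a restriction valid for all compact matrix quantum groups. It implies that none of the type $\mathrm{III}_0$ factors of \cite{KS} comes from one. We do not obtain a complete list of the injective factors $\Linf(\GG)$, either in general or in the matrix case.

\subsection{Notation and conventions}

Our reference for compact quantum groups is \cite{NT}. We write $\bh$ for the Haar measure, $\|x\|_2=\bh(x^*x)^{1/2}$, and $\sigma$, $\tau$ for the modular and scaling groups. Matrix elements of a finite-dimensional unitary representation $U$ are taken in an orthonormal basis in which $\rho_U=\operatorname{diag}(\rho_i)$, and $d_U=\sum_i\rho_i=\sum_i\rho_i^{-1}$. Then
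\begin{equation}\label{sigmatau}
\sigma_t(U_{i,j})=(\rho_i\rho_j)^{\ii t}U_{i,j},\qquad
\tau_t(U_{i,j})=(\rho_i/\rho_j)^{\ii t}U_{i,j},\qquad
\sum_j\rho_j^{-1}U_{i,j}^*U_{i,j}=\rho_i^{-1}1,
\end{equation}
and for irreducible $U$ we have $\bh(U_{i,j}^*U_{i,j})=\rho_i^{-1}/d_U$.

We call $\GG$ a \emph{matrix} quantum group if one representation $U$ generates $\Pol(\GG)$. Such a $\GG$ is co-amenable if and only if $\dim U$ lies in the spectrum of the real part of the character of $U$ in $\Linf(\GG)$ (the \emph{Kesten criterion}, \cite{Banica,BMT}).

Infinite products are as in \cite[Section 3]{KS}. If a discrete group $\Gamma$ acts on $\GG$ by automorphisms, the bicrossed product $\Gamma\bowtie\GG$ has von Neumann algebra $\Linf(\GG)\rtimes\Gamma$, with the dual state as its Haar measure (\cite{Wang1}). Products, and bicrossed products by amenable groups, preserve co-amenability. All von Neumann algebras have separable preduals.

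\section{Factors and flows of weights}\label{sFlows}

Let $\varphi$ be a faithful normal state on $\rM$, with modular group $\sigma$ and centralizer $\rM^\sigma$. The \emph{core} $\widetilde\rM=\rM\rtimes_\sigma\RR$ is generated by $\rM$ and unitaries $\lambda_t$ implementing $\sigma_t$. We identify $\lambda_t$ with the function $s\mapsto\ee^{\ii ts}$ in $\Linf(\RR)$, so that the dual action translates $s$. Its restriction to the center $\cZ(\widetilde\rM)$ is the \emph{flow of weights}.

We use the following standard facts (\cite[Chapter XII]{Takesaki}). The flow is ergodic if and only if $\rM$ is a factor. In that case it is transitive unless $\rM$ is of type $\mathrm{III}_0$, and its group of eigenvalues is $T(\rM)=\{t\in\RR\mid\sigma_t\text{ is inner}\}$. A factor is semifinite if and only if $T(\rM)=\RR$. If $\rM^\sigma$ is a factor and the modular operator has spectrum $\RR_{\geq0}$, then $\rM$ is of type $\mathrm{III}_1$, i.e.~$\widetilde\rM$ is a factor. Finally, an automorphism $\theta$ of a factor is inner as soon as some $v\neq0$ satisfies $vx=\theta(x)v$ for all $x$.

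A non-singular flow on a measure space $Z$ is \emph{approximately transitive} if the following holds. Given absolutely continuous probability measures $\mu_1,\dots,\mu_n$ on $Z$ and $\varepsilon>0$, there are an absolutely continuous probability measure $\nu$ on $Z$ and probability measures $\eta_j$ on $\RR$ such that $|\mu_j(B)-(\eta_j*\nu)(B)|<\varepsilon$ for all $j$ and all measurable $B$. By a theorem of Connes and Woods (\cite{CW}), the flow of weights of an Araki--Woods factor is approximately transitive.

\begin{lemma}\label{lemCrossed}
Let a countable abelian group $\Gamma$ act on $\rM$ so that each $\gamma$ acts as $\sigma_{t(\gamma)}$ for some $t(\gamma)\in\RR$. Let $u_\gamma\in\rM\rtimes\Gamma$ be the canonical unitaries. Then the center of the core of $\rM\rtimes\Gamma$ is generated by $\cZ(\widetilde\rM)$ and the unitaries $w_\gamma=u_\gamma\lambda_{t(\gamma)}^*$.
\end{lemma}

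\begin{proof}
The core with respect to the dual state is $\widetilde\rM\rtimes\Gamma$, and in it $u_\gamma$ commutes with $\lambda_t$. Hence $w_\gamma$ is central. Every element has a unique Fourier expansion $\sum_\gamma x_\gamma w_\gamma$ with $x_\gamma\in\widetilde\rM$, and it commutes with $\widetilde\rM$ exactly when all $x_\gamma$ lie in $\cZ(\widetilde\rM)$.
\end{proof}

\subsection{Infinite tensor products}

Let $(\rM,\varphi)=\bigotimes_n(\rM_n,\varphi_n)$, where $\rM_n$ is a semifinite factor and $\varphi_n$ has density $\kappa_n$ with respect to a trace. Assume that $\sigma$ is periodic. Then $\kappa_n=\sum_{a\in\Omega_n}\ee^{-a}p_{n,a}$ with a countable set $\Omega_n\subset\RR$ and non-zero spectral projections $p_{n,a}$. Give $a\in\Omega_n$ the mass $\varphi_n(p_{n,a})$ and put $\Omega=\prod_n\Omega_n$, so that $\Linf(\Omega)\subset\rM^\sigma$. For type $\mathrm{I}$ factors the next result is in \cite{CW2}.

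\begin{proposition}\label{propFlow}
The center $\cZ(\widetilde\rM)$ consists of the functions in $\Linf(\Omega\times\RR)$ invariant under the following relation: $(\omega,s)\sim(\omega',s')$ if $\omega_n=\omega_n'$ for all but finitely many $n$ and $s-s'=\sum_n(\omega_n'-\omega_n)$.
\end{proposition}

\begin{proof}
Averaging $\Ad\lambda_t$ over a period shows that the commutant of $\{\lambda_t\}$ in $\widetilde\rM$ is $\rM^\sigma\vtens\Linf(\RR)$. As $\rM_n$ is a factor, the relative commutant of $\rM_n^\sigma=\bigoplus_ap_{n,a}\rM_np_{n,a}$ in $\rM_n$ is $\ell^\infty(\Omega_n)$. Therefore $(\bigotimes_n\rM_n^\sigma)'\cap\rM=\Linf(\Omega)$, and $\cZ(\widetilde\rM)\subset\Linf(\Omega\times\RR)$.

If $x\in p_{n,a}\rM_np_{n,a'}$ and $G\in\Linf(\RR)$, then $G(s)x=xG(s+a'-a)$. These spaces are non-zero and generate $\rM$. So a function in $\Linf(\Omega\times\RR)$ commutes with $\rM$ if and only if it is invariant under $\sim$.
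\end{proof}

\section{Compact quantum groups associated with trees}\label{sTrees}

\begin{theorem}\label{thmTree}
For every integer $r\geq2$ there is a compact quantum group $\GG_r$ with the following properties.
\begin{enumerate}
\item $\GG_r$ is co-amenable and is generated by a representation of dimension $r^2+2r-1$.
\item $\Linf(\GG_r)$ is the injective factor of type $\mathrm{II}_\infty$.
\item The density of $\bh$ with respect to a suitably normalized trace is $\kappa=\sum_{n\in\{0,1,3,5,\dots\}}r^{-n}p_n$, where the spectral projections satisfy
\begin{equation}\label{law}
\bh(p_0)=\tfrac12,\qquad\bh(p_{2i-1})=\tfrac12(1-r^{-2})r^{-2(i-1)},\quad i\geq1.
\end{equation}
\item All eigenvalues of the $\rho$-operators of $\GG_r$ lie in $r^{\ZZ}$.
\end{enumerate}
\end{theorem}

The construction and the proof occupy the rest of this section.

\subsection{The tree and a trace scaling action}\label{ssTree}

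Let $N$ be the locally compact group of sequences $(a_n)_{n\in\ZZ}$ in $\ZZ_r^2$ which vanish for $n\ll0$. Let $N_j$ be the compact open subgroup of sequences vanishing for $n<j$. The cosets $a+N_j$ are the vertices of an $(r^2+1)$-regular tree, in which $a+N_j$ is joined to $a+N_{j-1}$. Its ends are the elements of $N$ and one further end $\infty$.

We write $H$ for the full automorphism group of the tree, $P$ for the stabilizer of $\infty$, and $E$ for the set of unoriented edges. Let $o$ be the edge joining $N_0$ to $N_{-1}$ and $K$ its stabilizer, with Haar measure of mass one. For the edge $v$ joining $a+N_j$ to $a+N_{j-1}$ we put $b(v)=-j$.

The shift $z$ of sequences, with $zN_j=N_{j+1}$, and the translations by $N$ generate a closed subgroup $Q=N\rtimes z^\ZZ$ of $P$. It is transitive on $E$, we have $Q\cap K=N_0$, and $b(sv)=b(so)+b(v)$ for $s\in Q$.

Let $C\subset K$ be the pointwise stabilizer of the line $(N_j)_{j\in\ZZ}$, which joins $\infty$ to $0$. A branch hangs at each vertex of this line, and powers of $z$ identify the branches. Thus $C$ is a product, indexed by $\ZZ$, of copies of a non-trivial compact group, and $c\mapsto zcz^{-1}$ is a Bernoulli shift. Let $f\in K$ act on the branch at $N_j$ as $z^{-1-2j}$. It exchanges $0$ and $\infty$, normalizes $C$, and satisfies $fz=z^{-1}f$. Since $N$ is simply transitive on the ends other than $\infty$, we have
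\begin{equation}\label{Bruhat}
P=CQ,\qquad H\setminus P=N\,Cf\,Q,
\end{equation}
with unique factorizations. The set $H\setminus P$ is open and conull. It is a free orbit of $N\times P$, and $P$ is a free orbit of $C\times Q$. Hence Haar measure on $H\setminus P$ is equivalent to the product of the Haar measures of $N$, $C$ and $Q$.

For $g\notin P$ let $n(g,v)$ be twice the distance from the midpoint of $v$ to the line joining $\infty$ and $g\infty$, and put $n(v)=n(f,v)$. Then $n(sgs',sv)=n(g,v)$ for $s,s'\in Q$, and
\begin{equation}\label{nb}
n(cf,v)=n(v)=-b(v)-b\bigl((cf)^{-1}v\bigr),\qquad c\in C.
\end{equation}
Indeed, $C$ preserves $b$, and $f$ changes its sign on the line. An edge at depth $i\geq1$ in the branch at $N_j$ has $n=2i-1$ and $b=-j-i$, and $f^{-1}$ moves it to the branch at $N_{-1-j}$. Let $E_0$ consist of $o$ and the edges of the branch at $N_0$. It is a fundamental domain for $z^\ZZ$. It contains $(r^2-1)r^{2(i-1)}$ edges with $n(v)=2i-1$, and $C$ permutes these transitively.

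Next let $A$ be the infinite tensor product, indexed by $n\in\ZZ$, of copies of $M_r(\CC)$, taken with respect to a fixed vector state for $n<0$ and the normalized trace for $n\geq0$. Thus $A=\B(\mathsf{K})\vtens\mathrm{R}$, where $\mathrm{R}$ is the injective $\mathrm{II}_1$ factor. Let $e\in\B(\mathsf{K})\otimes1$ be the projection onto the reference vector, and normalize the trace of $A$ by $\Tr(e)=1$.

The group $\ZZ_r^2$ acts on $M_r(\CC)$ by conjugation with the clock and shift matrices. For each character the eigenspace is spanned by one unitary. Let $N$ act on $A$ coordinatewise, and let $z$ act by the shift. The shift is a normal automorphism, because it changes the reference state in only one coordinate. We obtain an action $\beta$ of $Q$ such that:
\begin{itemize}
\item $N_0$ fixes $e$ and acts ergodically on $eAe$, with a unitary eigenvector for each of its characters;
\item $\Tr\circ\beta_s=r^{b(so)}\Tr$ for $s\in Q$.
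\end{itemize}
The projections $e_{so}=\beta_s(e)$ are well defined, and $\Tr(e_v)=r^{b(v)}$ for $v\in E$.

\subsection{The fiber functor}

Consider families $\cE=(\cE_{v,w})_{v,w\in E}$ of finite-dimensional Hilbert spaces, which vanish when $v$ and $w$ are far apart and carry a continuous action of $H$ by unitaries $g\colon\cE_{v,w}\to\cE_{gv,gw}$. Morphisms are $H$-equivariant families of linear maps. With
\[
(\cE\otimes\cF)_{u,w}=\bigoplus_v\cE_{u,v}\otimes\cF_{v,w},\qquad\overline\cE_{v,w}=\overline{\cE_{w,v}}
\]
they form a rigid $\mathrm{C}^*$-tensor category with simple unit. It is the category of the pair $K<H$ from \cite{AV}. Its simple objects correspond to an $H$-orbit in $E\times E$ together with an irreducible representation of the stabilizer of one of its points.

Let $F(\cE)$ be the space of families
\[
\xi_{v,w}\in\cE_{v,w}\otimes e_vAe_w\quad\text{such that}\quad\xi_{sv,sw}=(s\otimes\beta_s)\xi_{v,w}\text{ for all }s\in Q.
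\]
We denote by $\xi^a_{v,w}\in e_vAe_w$ the coordinates in an orthonormal basis of $\cE_{v,w}$. Since $N_0$ is ergodic on $eAe$ and $Q$ is transitive on $E$, the formulas
\[
\sum_{v,a}(\xi^a_{v,w})^*\eta^a_{v,w}=\is{\xi}{\eta}\,e_w,\qquad
\sum_{w,a}\eta^a_{v,w}(\xi^a_{v,w})^*=\is{\xi}{\eta}'\,e_v
\]
define two scalar products on $F(\cE)$. For either of them $F$ is a $*$-functor.

\begin{lemma}\label{lemBasis}
\noindent
\begin{enumerate}
\item For every $w\in E$ we have $\dim F(\cE)=\sum_vr^{b(v)-b(w)}\dim\cE_{v,w}$.
\item If $(\zeta_i)$ is an orthonormal basis for $\is{\cdot}{\cdot}'$, then $\sum_i\bigl((\zeta_i)^a_{v,w}\bigr)^*(\zeta_i)^{a'}_{v,w'}=\delta_{w,w'}\delta_{a,a'}e_w$.
\item The product $(\xi\eta)_{u,w}=\bigoplus_v\xi_{u,v}\eta_{v,w}$ defines a map $F(\cE)\otimes F(\cF)\to F(\cE\otimes\cF)$ which is unitary for both scalar products.
\end{enumerate}
\end{lemma}

\begin{proof}
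Ad (1). We may take $w=o$. Put $\cX(\cE)=\bigoplus_v\cE_{v,o}\otimes e_vAe$, so that $F(\cE)=\cX(\cE)^{N_0}$. View its elements as columns over $A$, and let $\Pi=\bigoplus_v1\otimes e_v$, a projection in a matrix algebra over $A$. Orthonormal vectors of $F(\cE)$ are partial isometries with initial projection $e$ and orthogonal ranges under $\Pi$. Hence $F(\cE)$ has a finite orthonormal basis $(\xi_i)$.

Every eigenvector of $N_0$ in $\cX(\cE)$ is an invariant vector times a unitary of $eAe$. The eigenvectors span a $\sigma$-weakly dense subspace, so $\Pi-\sum_i\xi_i\xi_i^*$ annihilates $\cX(\cE)$. As $A$ is a factor, we get $\sum_i\xi_i\xi_i^*=\Pi$. Taking traces gives (1).

Ad (2). Taking adjoints of all entries is an anti-unitary map from $(F(\cE),\is{\cdot}{\cdot}')$ onto $(F(\overline\cE),\is{\cdot}{\cdot})$. For $v=o$ the claim is the identity $\sum_i\xi_i\xi_i^*=\Pi$ for $\overline\cE$. The general case follows by equivariance.

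Ad (3). The map is isometric for both scalar products by their definitions. By (1) the two spaces have the same dimension.
\end{proof}

The product in (3) is associative and natural. So $F$, with the scalar product $\is{\cdot}{\cdot}$, is a unitary fiber functor. We define $\GG_r$ to be the compact quantum group attached to it by Tannaka--Krein duality (\cite{Wor}, \cite[Section 2.3]{NT}).

Thus $\Pol(\GG_r)$ is the universal vector space spanned by symbols $U^\cE_{\xi,\eta}$, antilinear in $\xi\in F(\cE)$ and linear in $\eta\in F(\cE)$, subject to $U^\cF_{\xi,F(S)\eta}=U^\cE_{F(S)^*\xi,\eta}$ for morphisms $S\colon\cE\to\cF$. The product is $U_{\xi,\eta}U_{\xi',\eta'}=U_{\xi\xi',\eta\eta'}$. For an orthonormal basis the matrix $(U^\cE_{\xi_i,\xi_j})$ is unitary, and $\bh$ vanishes on its entries if $\cE$ is simple and non-trivial.

Let $\Theta$ be the positive operator on $F(\cE)$ with $\is{\xi}{\eta}'=\is{\xi}{\Theta^{-2}\eta}$. It commutes with morphisms, and $\Theta(\xi\eta)=(\Theta\xi)(\Theta\eta)$ by Lemma \ref{lemBasis}(3).

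\subsection{The von Neumann algebra}

Let $\overline A$ be the complex conjugate of $A$. We view elements of $\Linf(H)\vtens\B(\ell^2(E))\vtens\overline A\vtens A$ as functions $g\mapsto(x(g)_{v,w})_{v,w\in E}$. Let $\cM$ be the von Neumann subalgebra defined by
\begin{equation}\label{cov}
x(sgs')_{sv,sw}=\bigl(\overline{\beta_s}\otimes\beta_{s'}^{-1}\bigr)\bigl(x(g)_{v,w}\bigr),\qquad s,s'\in Q.
\end{equation}
It contains the diagonal elements $p$ and $\kappa$ given by
\[
p(g)_{v,v}=\overline{e_v}\otimes e_{g^{-1}v},\qquad\kappa(g)_{v,v}=r^{-n(g,v)}p(g)_{v,v}.
\]
We write $\Tr$ also for the product trace on $\overline A\vtens A$, and define a normal state on $p\cM p$ by
\[
\varphi(x)=\int_K\Tr\bigl(x(k)_{o,o}\bigr)\dd k.
\]

\begin{lemma}\label{lemM}
The algebra $p\cM p$ is the injective factor of type $\mathrm{II}_\infty$, with trace
\[
\btau(x)=\tfrac12\sum_{v\in E_0}\int_C\Tr\bigl(x(cf)_{v,v}\bigr)\dd c.
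\]
Moreover $\varphi=\btau(\kappa\,\cdot\,)$, so $\varphi$ is faithful, and the distribution of $\kappa$ under $\varphi$ is \eqref{law}.
\end{lemma}

\begin{proof}
Put $D=\Linf(C)\vtens\overline A\vtens A$. By \eqref{Bruhat}, restriction to $Cf$ identifies the functions satisfying \eqref{cov} for $s\in N$ and $s'\in Q$ with $D\vtens\B(\ell^2(E))$. As $z(cf)z=zcz^{-1}f$, the remaining condition reads
\[
x(zcz^{-1}f)_{zv,zw}=\bigl(\overline{\beta_z}\otimes\beta_z^{-1}\bigr)\bigl(x(cf)_{v,w}\bigr).
\]
Since $E\cong\ZZ\times E_0$, this is the usual description of $(D\rtimes\ZZ)\vtens\B(\ell^2(E_0))$ as a fixed point algebra. Here $\ZZ$ acts on $D$ by the Bernoulli shift tensored with $\overline{\beta_z}\otimes\beta_z^{-1}$. This action is free and ergodic on the center $\Linf(C)$. It preserves the trace, because the two scaling factors cancel. Hence $\cM$ is an injective factor of type $\mathrm{II}_\infty$ with trace $\btau$. By \eqref{nb} we have $\btau(p)=\frac12\sum_{v\in E_0}r^{-n(v)}=\infty$.

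Fix $x\in p\cM p$, represented so that \eqref{cov} holds at every point of $H\setminus P$. The bounded function
\[
\phi(g,v)=r^{-b(v)-b(g^{-1}v)}\Tr\bigl(x(g)_{v,v}\bigr)
\]
satisfies $\phi(sgs',sv)=\phi(g,v)$. Let $k_1,k_2$ be independent and uniformly distributed in $K$. Then $\varphi(x)$ is the expectation of $\phi(k_1^{-1}k_2,o)$.

Condition on the ends $k_1\infty$ and $k_2\infty$, which are almost surely distinct. Choose $g\in H$ with $g\infty=k_1\infty$, $g0=k_2\infty$ and $g^{-1}o\in E_0$. Then $k_1\in gc_1Q$ and $k_2\in gfc_2Q$ with independent $c_1,c_2\in C$. We claim that $c_1$ and $c_2$ are uniformly distributed.

The stabilizer $P_v$ in $P$ of an edge $v$ is compact and transitive on $P/Q\cong C$, so it has a unique invariant probability measure there. Any two groups $P_v$ lie in a third one, belonging to an edge close to $\infty$. Hence this measure does not depend on $v$, and since $C\subset P_o$ it is the Haar measure of $C$. The conditional laws of $g^{-1}k_1$ and $(gf)^{-1}k_2$ are each left invariant under some $P_v$. This proves the claim.

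We have $\phi(k_1^{-1}k_2,o)=\phi(c_1^{-1}fc_2,c_1^{-1}g^{-1}o)$. Here the first argument is uniform in $Cf$ and independent of the second. The second is uniform among the edges $v\in E_0$ with $n(v)=n(g^{-1}o)=n(k_1^{-1}k_2,o)$.

The last number is twice the distance from the midpoint of $o$ to the line joining two independent uniform ends. These ends lie on opposite sides of $o$ with probability $\frac12$. Otherwise the rays leading to them separate at each successive vertex with probability $1-r^{-2}$. This is the law \eqref{law}. Dividing the probability of each value $n$ by the number of edges in $E_0$ with $n(v)=n$ gives $\frac12r^{-2n}$. Therefore, using \eqref{nb},
\[
\varphi(x)=\tfrac12\sum_{v\in E_0}r^{-2n(v)}\int_C\phi(cf,v)\dd c=\btau(\kappa x).\qedhere
\]
\end{proof}

For $\eta\in F(\cE)$ and $g\in H$ put $(g\eta)_{v,w}=(g\otimes\mathrm{id})\eta_{g^{-1}v,g^{-1}w}\in\cE_{v,w}\otimes e_{g^{-1}v}Ae_{g^{-1}w}$.

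\begin{proposition}\label{propIso}
The formula
\begin{equation}\label{pi}
\pi(U^\cE_{\xi,\eta})(g)_{v,w}=\sum_a\overline{(\Theta\xi)^a_{v,w}}\otimes(g\eta)^a_{v,w}
\end{equation}
extends to an isomorphism $\pi\colon\Linf(\GG_r)\to p\cM p$ with $\varphi\circ\pi=\bh$.
\end{proposition}

\begin{proof}
The right-hand side is a band matrix with uniformly bounded entries. It satisfies \eqref{cov} by the equivariance of $\xi$ and $\eta$. Both $\Theta$ and $\eta\mapsto g\eta$ commute with morphisms and respect products. So $\pi$ is a unital homomorphism $\Pol(\GG_r)\to p\cM p$.

If $(\xi_i)$ is an orthonormal basis, then $(\Theta\xi_i)$ is orthonormal for $\is{\cdot}{\cdot}'$. By Lemma \ref{lemBasis}(2), the $(w,w')$ entry of $\sum_i\pi(U_{\xi_i,\xi_j})^*\pi(U_{\xi_i,\xi_l})$ at $g$ is
\[
\delta_{w,w'}\,\overline{e_w}\otimes\sum_{v,a}\bigl((g\xi_j)^a_{v,w}\bigr)^*(g\xi_l)^a_{v,w}=\delta_{j,l}\,p(g)_{w,w'}.
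\]
Thus $\pi$ maps the unitary matrix $(U_{\xi_i,\xi_j})$ to an invertible isometry. It follows that $\pi$ preserves adjoints.

Let $\cE$ be simple and non-trivial. Then $\cE_{o,o}$ has no non-zero $K$-invariant vector, so $\int_K(k\eta)_{o,o}\dd k=0$. Hence $\varphi\circ\pi=\bh$. As $\varphi$ is faithful, $\pi$ extends to a normal embedding of $\Linf(\GG_r)$.

It remains to prove surjectivity. Say that $\xi$ has \emph{degree} $m$ if it is supported on pairs with $b(v)-b(w)=m$. This grading of $F(\cE)$ is orthogonal for both scalar products, so $\Theta$ preserves it. By \eqref{Bruhat} and \eqref{nb}, the sum $n(g,v)+b(v)+b(g^{-1}v)$ does not depend on $v$. Consequently
\begin{equation}\label{modular}
\kappa^{\ii t}\pi(U_{\xi,\eta})\kappa^{-\ii t}=r^{\ii t(m+m')}\pi(U_{\xi,\eta})
\end{equation}
for $\xi,\eta$ of degrees $m,m'$. So the range of $\pi$ is invariant under the modular group of $\varphi$. By Takesaki's theorem on conditional expectations, it suffices to show that the range is dense in $\Ltwo(p\cM p,\varphi)$.

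The map sending $x$ to $(k,v)\mapsto x(k)_{v,o}$ embeds this space isometrically in
\[
\mathsf{H}=\bigoplus_{v,v'\in E}\Ltwo\bigl(\{k\in K\mid kv'=v\}\bigr)\otimes\overline{\Ltwo(e_vAe)}\otimes\Ltwo(e_{v'}Ae).
\]
By \eqref{cov}, its image is fixed by the unitary representation of $N_0\times N_0$ given by
\[
\bigl((s,s')y\bigr)(k,v)=(\overline{\beta_s}\otimes\beta_{s'})\,y(s^{-1}ks',s^{-1}v).
\]
For arbitrary $\xi,\eta\in\cX(\cE)$ put $y_{\xi,\eta}(k,v)=\sum_a\overline{\xi^a_{v,o}}\otimes(k\eta)^a_{v,o}$. Every irreducible representation of the stabilizer of $(v,o)$ occurs as some $\cE_{v,o}$. So these vectors span a dense subspace of $\mathsf{H}$, by the Peter--Weyl theorem. Averaging over $N_0\times N_0$ turns $y_{\xi,\eta}$ into $y_{\xi_0,\eta_0}$, where $\xi_0,\eta_0\in F(\cE)$ are the $N_0$-averages of $\xi,\eta$. This is the image of $\pi(U_{\Theta^{-1}\xi_0,\eta_0})$, and density follows.
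\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTree}]
Statements (2) and (3) follow from Lemma \ref{lemM} and Proposition \ref{propIso}.

Ad (4). Let $\delta$ act as $r^m$ in degree $m$, and let $U=U^\cE$ be irreducible. By \eqref{sigmatau} and \eqref{modular} we have $\rho_U^{\ii t}U\rho_U^{\ii t}=\delta^{\ii t}U\delta^{\ii t}$. The matrix elements of $U$ are linearly independent, so $\delta^{-\ii t}\rho_U^{\ii t}=\pm1$ for all $t$. Hence $\rho_U=\delta$.

Ad (1). Let $\cE_{v,w}=\CC$ if $v,w$ are distinct adjacent edges and $\cE_{v,w}=0$ otherwise, with $H$ acting by identity maps. Then $(\cE^{\otimes n})_{v,w}$ is the permutation representation on paths of length $n$ from $v$ to $w$ in the line graph of the tree. An irreducible representation of the stabilizer of $(v,w)$ is trivial on the pointwise stabilizer of a large ball. It is therefore trivial on the stabilizer of any path visiting all edges of that ball, and it occurs in some $(\cE^{\otimes n})_{v,w}$ by Frobenius reciprocity. So $\cE$ generates the category. By Lemma \ref{lemBasis}(1),
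\[
\dim F(\cE)=r+(r^2-1)+r^2r^{-1}=r^2+2r-1.
\]

The character $\chi$ of $U^\cE$ is self-adjoint, and $\bh(\chi^n)$ is the number of $K$-orbits of closed paths of length $n$ at $o$. Let $a$ be the adjacency operator of the line graph, and $a_S$ its compression to a ball $S$ around $o$. The group $K$ acts on $S$ through a finite group, so $\bh(\chi^n)\geq c_S\,(a_S^n)_{o,o}$ with $c_S>0$ independent of $n$. By the Perron--Frobenius theorem, $\|\chi\|\geq\sup_S\|a_S\|=\|a\|$.

If $I$ is the incidence matrix of the tree, then $I^*I=a+2$ and $II^*-(r^2+1)$ is the adjacency operator of the tree. The latter has spectrum $[-2r,2r]$. Thus $\|a\|=r^2+2r-1$, and $\|\chi\|=\dim F(\cE)$. Since the moments of $\chi$ are non-negative, $\|\chi\|$ lies in its spectrum. The Kesten criterion gives co-amenability.
\end{proof}

\begin{remark}
By \eqref{law} we have $\bh(\kappa^{\ii t})=0$ whenever $r^{\ii t}=-1$. In particular the distribution of $\log\kappa$ is not infinitely divisible, unlike the geometric distributions produced by $\SU_q(2)$ and their convolutions.
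\end{remark}

\section{Factors $\Linf(\GG)$ which are not Araki--Woods factors}\label{sMain}

Put $m_n=3^{n^2}$, $r_n=2^{m_n}$, $\ell_n=\log r_n$ and $t_0=\pi/\log2$. Then $\ee^{\ii t_0\ell_n}=-1$. For an infinite set $J\subset\NN$ let $\GG_J$ be the product of the $\GG_{r_n}$ over $n\in J$. By Theorem \ref{thmTree}(4), all eigenvalues of its $\rho$-operators lie in $2^\ZZ$. So \eqref{sigmatau} gives $\tau_{t_0}=\sigma_{t_0}$ and $\sigma_{2t_0}=\mathrm{id}$. We let $\ZZ_2$ act on $\GG_J$ by the scaling automorphism $\tau_{t_0}$ and define
\[
\KK_J=\ZZ_2\bowtie\GG_J.
\]
This is a second countable, co-amenable compact quantum group.

\begin{theorem}\label{thmMain}
\noindent
\begin{enumerate}
\item $\Linf(\KK_J)$ is an injective factor of type $\mathrm{III}_0$ which is not an Araki--Woods factor.
\item If the symmetric difference of $J$ and $J'$ is infinite, then $\Linf(\KK_J)\not\cong\Linf(\KK_{J'})$.
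\end{enumerate}
In particular, continuum many injective factors outside the Araki--Woods class arise from co-amenable compact quantum groups.
\end{theorem}

Write $\rM_J=\Linf(\GG_J)$ and $\rN_J=\Linf(\KK_J)=\rM_J\rtimes\ZZ_2$, and let $u\in\rN_J$ be the canonical unitary. Give $\{0,1\}^J$ the uniform product measure. Let $Z$ be the quotient of $\{0,1\}^J\times\RR\times\{\pm1\}$ by the relation
\begin{equation}\label{rel}
\Bigl(\omega,\,s+\sum_nd_n\ell_n,\,\epsilon\Bigr)\sim\bigl(\omega+d,\,s,\,(-1)^{|d|}\epsilon\bigr).
\end{equation}
Here $d\in\{0,\pm1\}^J$ is finitely supported, $\omega+d\in\{0,1\}^J$, and $|d|$ is the size of the support of $d$.

By uniqueness of balanced ternary expansions, the sums $\sum_nd_n\ell_n$ for different $d$ are at least $\log2$ apart. Hence the sets
\[
Y_\pm=\{0,1\}^J\times\left[0,\tfrac12\log2\right[\times\{\pm1\}
\]
embed disjointly in $Z$. Countably many of their translates cover $Z$, so $Z$ is a standard measure space. We denote by $y\mapsto y+c$ the flow on $Z$ which translates the real coordinate.

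\begin{lemma}\label{lemZ}
The algebra $\rN_J$ is a factor and its flow of weights is $Z$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{propFlow} to $\rM_J$, writing points of $\Omega_n$ as $\omega_n\ell_n$ with $\omega_n\in\{0,1,3,\dots\}$. The unitary $u$ commutes with $\Linf(\Omega\times\RR)$. Together they generate $\Linf(\Omega\times\RR\times\{\pm1\})$, with $u$ the last coordinate $\epsilon$. By Lemma \ref{lemCrossed}, the center of the core of $\rN_J$ consists of the functions $G_0+G_1\epsilon\,\ee^{-\ii t_0s}$ with $G_0,G_1\in\cZ(\widetilde\rM_J)$. Since $\ee^{\ii t_0\ell_n}=-1$, these are exactly the functions invariant under the relation of Proposition \ref{propFlow}, extended by multiplying $\epsilon$ by $(-1)^{\sum(\omega_n'-\omega_n)}$.

By \eqref{law}, the event $\omega_n\notin\{0,1\}$ has probability $\frac12r_n^{-2}$, which is summable. So $\{0,1\}^J$ has positive measure in $\Omega$ and meets almost every tail class. The restricted measure is equivalent to the uniform one by Kakutani's theorem. The restricted relation is \eqref{rel}.

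A function fixed by the flow depends only on $(\omega,\epsilon)$. It is invariant under flips of an even number of coordinates of $\omega$. These flips form a dense subgroup of $\{0,1\}^J$, so the function depends only on $\epsilon$. Flipping one coordinate shows that it is constant.
\end{proof}

\begin{proposition}\label{propAT}
The flow $Z$ is not approximately transitive.
\end{proposition}

\begin{proof}
Suppose that it is. Apply the definition, with $\varepsilon=\frac1{100}$, to the uniform probability measures $\mu_\pm$ on $Y_\pm$. We obtain $\nu$ and $\eta_\pm$. Since $(\eta_+*\nu)(Y_+)>1-\varepsilon$, some translate of $\nu$ gives $Y_+$ mass greater than $1-\varepsilon$. Replace $\nu$ by the normalized restriction of this translate to $Y_+$, and translate $\eta_\pm$ in the opposite direction. Now $\nu(Y_+)=1$ and
\begin{equation}\label{approx}
|\mu_\pm(B)-(\eta_\pm*\nu)(B)|<\delta=\tfrac1{50}\qquad\text{for all }B.
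\end{equation}
Let $J_1$ be the set of $n\in J$ for which $\omega_n$ takes one value with $\nu$-probability greater than $\frac78$, and call this value $\omega_n^*$. Note that $J_1$ and $\omega^*$ depend only on $\nu$.

Fix a sign. Let $y=(\omega,s,+1)$ and $c$ be independent, with laws $\nu$ and $\eta_\pm$. Call the pair $(y,c)$ \emph{good} if $y+c\in Y_\pm$. By \eqref{approx}, a pair is bad with probability less than $\delta$. For each $c$ there is at most one $d=d(c)$ with $|c-\sum_nd_n\ell_n|<\frac12\log2$. If the pair is good, then by \eqref{rel} the vector $d(c)$ exists, the first coordinate of $y+c$ is $\omega'=\omega+d(c)\in\{0,1\}^J$, and $(-1)^{|d(c)|}=\pm1$ according to the chosen sign.

Suppose that $d(c)_n\neq0$ for some $n\notin J_1$. Then goodness prescribes the value of $\omega_n$, so this $c$ forms a bad pair with $\nu$-probability at least $\frac18$. Hence the set of such $c$ has $\eta_\pm$-measure less than $8\delta$.

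Now let $n\in J_1$. By \eqref{approx}, the pair is good and $\omega_n'\neq\omega_n^*$ with probability greater than $\frac12-\delta$. The event $\omega_n\neq\omega_n^*$ has probability less than $\frac18$. So $d(c)_n=1-2\omega_n^*$ with $\eta_\pm$-probability greater than $\frac38-\delta>\frac14$. Every such $c$ forms a bad pair with every $y$ for which $\omega_n\neq\omega_n^*$. Hence the set of $y$ such that $\omega_n\neq\omega_n^*$ for at least one $n\in J_1$ has $\nu$-measure less than $4\delta$.

It follows that, with probability greater than $1-13\delta$, the pair is good and the support of $d(c)$ equals $\{n\in J_1\mid\omega_n'\neq\omega_n^*\}$. Let $B_+$ (respectively $B_-$) be the set of $\omega'\in\{0,1\}^J$ for which the last set is finite of even (respectively odd) size. By \eqref{approx}, the uniform measure of $B_\pm$ exceeds $1-14\delta>\frac12$. This holds for both signs, which is impossible since $B_+\cap B_-=\emptyset$.
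\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Ad (1). The algebra $\rM_J$ is an infinite tensor product of injective factors, so $\rN_J$ is injective. By Lemma \ref{lemZ}, Proposition \ref{propAT} and the theorem of Connes and Woods, it is a factor and not an Araki--Woods factor. Transitive flows are approximately transitive, so its type is $\mathrm{III}_0$.

Ad (2). We first show that
\[
T(\rM_J)\subset T(\rN_J)\subset T(\rM_J)\cup\bigl(t_0+T(\rM_J)\bigr).
\]
A unitary of $\rM_J$ implementing $\sigma_t$ lies in the centralizer, so it commutes with $u$. This gives the first inclusion. If $a+a'u$ implements $\sigma_t$ on $\rN_J$, then $ax=\sigma_t(x)a$ and $a'\sigma_{t_0}(x)=\sigma_t(x)a'$ for $x\in\rM_J$. One of $a,a'$ is non-zero, which gives the second.

By \eqref{law}, the Haar density of $\GG_{r_n}$ satisfies $|\bh(\kappa^{\ii t})|=\frac12|1+\ee^{\ii t\ell_n}|+O(r_n^{-2})$. A number $t$ lies in $T(\rM_J)$ if and only if the quantities $1-|\bh(\kappa^{\ii t})|$ are summable over $n\in J$ (\cite[Proposition 2.3]{KS}). Equivalently,
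\[
\sum_{n\in J}\Bigl(1-\tfrac12\bigl|1+\ee^{\ii t\ell_n}\bigr|\Bigr)<\infty.
\]

Assume that $J'\setminus J$ is infinite. Put $\theta_n=1$ for $n\in J$ and $\theta_n=\ii$ otherwise. Choose inductively $s_n$ with $\ee^{\ii s_n\ell_n}=\theta_n$ and $|s_{n+1}-s_n|\leq\pi/\ell_{n+1}$. The limit $t$ satisfies $|\ee^{\ii t\ell_n}-\theta_n|\leq2\pi\ell_n/\ell_{n+1}$, which is summable. So $t\in T(\rM_J)$, while neither $t$ nor $t-t_0$ lies in $T(\rM_{J'})$. Hence $T(\rN_J)\neq T(\rN_{J'})$.
\end{proof}

\section{On the matrix case}\label{sMatrix}

\subsection{Examples of type $\mathrm{III}_0$}

For a subgroup $\Lambda\subset\RR$ with the discrete topology, $\RR$ maps densely into the compact group $\widehat\Lambda$ and acts on it by translations.

\begin{theorem}\label{thmMatrix}
Let $\Lambda\subset\RR$ be a finitely generated subgroup. There is a co-amenable compact matrix quantum group $\HH$ such that $\Linf(\HH)$ is the injective factor with flow of weights $\widehat\Lambda$. In particular $T(\Linf(\HH))=\Lambda$, and $\Linf(\HH)$ is of type $\mathrm{III}_0$ if $\Lambda$ has rank at least two.
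\end{theorem}

Modular automorphisms are in general not automorphisms of the quantum group, so they cannot be used in a bicrossed product. The next lemma produces the corresponding crossed product by a cocycle twist of the kind introduced in \cite{Rieffel,Wang2}.

\begin{lemma}\label{lemTwist}
Let $\GG$ be a co-amenable compact matrix quantum group and $s\in\RR$. There is a co-amenable compact matrix quantum group $\HH$ with
\[
\Linf(\HH)\cong\bigl(\Linf(\GG)\rtimes_{\sigma_s}\ZZ\bigr)\vtens\B\bigl(\ell^2(\ZZ_+)\bigr),
\]
whose Haar measure is the product of the dual state and a faithful normal state on $\B(\ell^2(\ZZ_+))$.
\end{lemma}

\begin{proof}
Fix $q\in\left]0,1\right[$. Let $V=(V_{k,l})_{k,l=\pm1}$ be the fundamental representation of $\SU_q(2)$, with the usual generators $\alpha=V_{1,1}$ and $\gamma=V_{-1,1}$. Twist the product of $\Pol(\GG)\otimes\Pol(\SU_q(2))$, keeping both factors as $*$-subalgebras, by imposing
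\[
V_{k,l}U_{i,j}=\rho_i^{\ii sk}\rho_j^{-\ii sl}\,U_{i,j}V_{k,l}.
\]
The comultiplication respects this relation, because the phases of the inner indices cancel. We obtain a compact matrix quantum group $\HH$ with the coalgebra, and hence the Haar functional, of $\GG\times\SU_q(2)$. Characters of the two factors still commute and have the same joint distribution. So $\HH$ is co-amenable by the Kesten criterion.

The relations say that $\alpha x=\tau_s(x)\alpha$ and $\gamma x=\sigma_{-s}(x)\gamma$ for $x\in\Pol(\GG)$. Let $u$ be the unitary implementing $\sigma_s$ in the crossed product, and let $e_{m,n}$ be the matrix units. Then
\[
x\mapsto\sum_{n\geq0}\tau_{ns}(x)\otimes e_{n,n},\qquad
\alpha\mapsto\sum_{n\geq1}\sqrt{1-q^{2n}}\;1\otimes e_{n-1,n},\qquad
\gamma\mapsto\sum_{n\geq0}q^nu^*\otimes e_{n,n}
\]
defines a $*$-representation of $\Pol(\HH)$. The images of $\gamma^*\gamma$ and $\alpha$ generate $1\otimes\B(\ell^2(\ZZ_+))$, so the range is weakly dense in the stated algebra.

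Consider the product of the dual state and the state with density $(1-q^2)\sum_nq^{2n}e_{n,n}$. It is faithful. On $x\alpha^a\gamma^b\gamma^{*c}$ and on $x\alpha^{*a}\gamma^b\gamma^{*c}$ it takes the value $\delta_{a,0}\delta_{b,c}\bh(x)\frac{1-q^2}{1-q^{2b+2}}$. This is the Haar functional of $\HH$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMatrix}]
Let $\GG=\ZZ\bowtie\bigl(\SU_{1/2}(2)\times\SU_{1/3}(2)\bigr)^{\ZZ}$, with $\ZZ$ acting by the shift, and put $\rM=\Linf(\GG)$. Then $\GG$ is a co-amenable matrix quantum group and $\rM$ is injective. The shift is ergodic, so an element of $\cZ(\rM^\sigma)$ lies in the group von Neumann algebra of $\ZZ$. It also commutes with the element $\gamma^*\gamma$ of one coordinate, so it is scalar. The spectrum of the modular operator contains the dense subgroup $4^\ZZ9^\ZZ$ of $\RR_{>0}$. Thus $\rM$ is of type $\mathrm{III}_1$.

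Apply Lemma \ref{lemTwist} successively to the elements of a basis of $\Lambda$. At each step the modular group is inner on the type $\mathrm{I}$ tensor factors and fixes the unitaries already adjoined. So we arrive at $\HH$ with $\Linf(\HH)\cong(\rM\rtimes_\sigma\Lambda)\vtens\B(\ell^2)$, which is injective. Since $\widetilde\rM$ is a factor, Lemma \ref{lemCrossed} shows that the center of the core is the copy of $\Linf(\widehat\Lambda)$ generated by $u_t\lambda_t^*$, $t\in\Lambda$. The dual action is the translation flow on it.
\end{proof}

\subsection{The invariant $T$}

\begin{theorem}\label{thmCountable}
Let $\GG$ be a compact matrix quantum group such that $\Linf(\GG)$ is a factor of type $\mathrm{III}$. Then $T(\Linf(\GG))$ is countable.
\end{theorem}

The type $\mathrm{III}_0$ factors of \cite[Theorem 4.5]{KS} have uncountable invariant $T$, so they do not arise from any compact matrix quantum group. The third step of the proof adapts the classical maximal inequalities of Ottaviani and Hoffmann-J\o rgensen (\cite[Chapter 6]{LT}).

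\begin{proof}
Put $\rM=\Linf(\GG)$ and suppose that $T(\rM)$ is uncountable. We will show that $T(\rM)=\RR$.

\emph{Step 1: two identities.} For a representation $V$ let $\mu_V=d_V^{-1}\sum_i\rho_i\delta_{\log\rho_i}$. It is a probability measure with $\widehat\mu_V(t)=d_V^{-1}\sum_i\rho_i^{1+\ii t}$, and $\widehat\mu_{\overline V}(t)=d_V^{-1}\sum_i\rho_i^{-1-\ii t}$. Define a normal map on $\rM$ by
\[
\Phi^V_t(x)=d_V^{-1}\sum_{i,j}\rho_j(\rho_i\rho_j)^{-\ii t}\,V_{i,j}^*xV_{i,j}.
\]
It is the slice of $(\rho_V^{-\ii t}\otimes1)V^*(\rho_V^{-\ii t}\otimes x)V$ by a state, so it is contractive and $\Phi^V_t(x)^*\Phi^V_t(x)\leq\Phi^V_0(x^*x)$. The KMS condition gives
\begin{equation}\label{KMS}
\sum_j\rho_j\bh(V_{i,j}^*xV_{i,j})=\rho_i^{-1}\bh(x).
\end{equation}
So $\Phi^V_0$ preserves $\bh$, and $\Phi^V_t$ is also contractive for $\|\cdot\|_2$. For irreducible $V$ we have $\bh(\Phi^V_t(1))=\overline{\widehat\mu_V(t)}\,\widehat\mu_{\overline V}(t)$.

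Let $\sigma_t=\Ad v$, so that $\rho_i^{-\ii t}vV_{i,j}=\rho_j^{\ii t}V_{i,j}v$. Then $\Phi^V_t(v)=v$, and for irreducible $V$ we get
\begin{equation}\label{two}
\bigl|1-\overline{\widehat\mu_V(t)}\,\widehat\mu_{\overline V}(t)\bigr|\leq2\|v-1\|_2,\qquad
\bh(v)\bigl(\widehat\mu_V(t)-\widehat\mu_{\overline V}(t)\bigr)=0.
\end{equation}
For the second formula, multiply the commutation relation on the left by $\rho_jV_{i,j}^*$, sum over $i,j$, and use \eqref{KMS}.

\emph{Step 2: small elements of $T(\rM)$.} Choose an implementing unitary $v_t$ for each $t\in T(\rM)$. The uncountable set of pairs $(t,v_t)$ has a non-isolated point in the separable space $\RR\times\Ltwo(\GG)$. Taking products $v_t^*v_{t'}$, we find non-zero $t_k\to0$ implemented by unitaries which tend to $1$ in $\|\cdot\|_2$. By \eqref{two} and analyticity, $\mu_V=\mu_{\overline V}$ for all irreducible $V$, and
\[
\varepsilon_k=\sup_{V\text{ irreducible}}\bigl(1-|\widehat\mu_V(t_k)|^2\bigr)\xrightarrow[k\to\infty]{}0.
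\]

\emph{Step 3: a maximal inequality.} Let $U$ be a self-conjugate generating representation, and put $\Psi_{i,j}(x)=d_U^{-1}\rho_j^{-1}U_{i,j}^*xU_{i,j}$. Since $\sum_{i,j}\Psi_{i,j}(1)=1$, each state $\omega$ on $\rM$ defines a random sequence $(i_n,j_n)_{n\geq1}$ by
\[
\PP_\omega(i_1,j_1,\dots,i_n,j_n)=\omega\bigl(\Psi_{i_1,j_1}\circ\dots\circ\Psi_{i_n,j_n}(1)\bigr).
\]
Given its first $n$ terms, the rest of the sequence has law $\PP_{\omega'}$ for another state $\omega'$. Let $D_n=\sum_{m\leq n}\log(\rho_{i_m}/\rho_{j_m})$. Its increments are bounded by a constant $c$.

The law of $D_n$ is computed from the matrix elements of $U^{\otimes n}$, and it does not depend on the orthonormal eigenbasis of the $\rho$-operator. Decomposing $U^{\otimes n}$, we may therefore describe it as follows. First choose an irreducible summand $V$ with probability $d_V/d_U^n$. Then choose $(i,j)$ with probability $d_V^{-1}\rho_j^{-1}\omega(V_{i,j}^*V_{i,j})$, and put $X=-\log\rho_i$ and $Y=-\log\rho_j$. Then $D_n$ has the law of $Y-X$.

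By unitarity and the last formula of \eqref{sigmatau}, both $X$ and $Y$ have conditional law $\mu_{\overline V}=\mu_V$, \emph{whatever the state $\omega$ is}. For $\omega=\bh$ they are conditionally independent. Comparing both $\ee^{\ii t_kX}$ and $\ee^{\ii t_kY}$ with $\widehat\mu_V(t_k)$, we find that $\ee^{\ii t_kD_n}-1$ has norm at most $2\sqrt{\varepsilon_k}$ in $\Ltwo(\PP_\omega)$. So we can fix $t=t_k$ such that $|t|c\leq\frac\pi4$ and
\begin{equation}\label{unif}
\PP_\omega\bigl(\operatorname{dist}(tD_n,2\pi\ZZ)\geq\tfrac\pi4\bigr)\leq\tfrac13\qquad\text{for all }n\text{ and }\omega.
\end{equation}

Let $m$ be the first time at which $|tD_m|\geq\frac\pi2$. If $m$ is finite, then $|tD_m|\leq\frac{3\pi}4$. Suppose that $m\leq n$, and apply \eqref{unif} to the sequence after time $m$. With conditional probability at least $\frac23$, the number $t(D_n-D_m)$ is within $\frac\pi4$ of $2\pi\ZZ$, and then $\operatorname{dist}(tD_n,2\pi\ZZ)\geq\frac\pi4$. Thus $\frac23\PP_\omega(m\leq n)\leq\frac13$, and $\PP_\omega(m<\infty)\leq\frac12$ for every $\omega$.

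Restarting at time $m$ and repeating the argument gives $\PP_\omega(\sup_n|tD_n|>\frac{3\pi}4l)\leq2^{-l}$ for all $l\in\NN$. In particular, the second moments of $D_n$ under $\PP_{\bh}$ are bounded by a constant $c'$ independent of $n$.

\emph{Step 4: conclusion.} Let $s\in\RR$ satisfy $c's^2\leq1$. We have $(\Phi^U_s)^n=\Phi_s^{U^{\otimes n}}$. Summing over the irreducible summands $V$ of $U^{\otimes n}$, we get
\[
\bh\bigl((\Phi^U_s)^n(1)\bigr)=\sum_V\frac{d_V}{d_U^n}|\widehat\mu_V(s)|^2=\int\cos(sD_n)\dd\PP_{\bh}\geq\tfrac12.
\]
Any $\sigma$-weak cluster point $v$ of the Ces\`aro means of $(\Phi^U_s)^n(1)$ is therefore a non-zero fixed point of $\Phi^U_s$. Expanding the squares gives
\[
d_U^{-1}\sum_{i,j}\rho_j\bigl\|(\rho_i\rho_j)^{-\ii s}vU_{i,j}-U_{i,j}v\bigr\|_2^2=2\|v\|_2^2-2\operatorname{Re}\bh\bigl(v^*\Phi^U_s(v)\bigr)=0.
\]
Hence $vx=\sigma_s(x)v$ for all $x\in\rM$, and $\sigma_s$ is inner. So the group $T(\rM)$ contains a neighborhood of $0$ and equals $\RR$. This is impossible for a factor of type $\mathrm{III}$.
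\end{proof}

Theorems \ref{thmMatrix} and \ref{thmCountable} leave a gap, which we record in two questions.

\begin{questions}
\noindent
\begin{enumerate}
\item Is every countable subgroup of $\RR$ the invariant $T$ of a factor $\Linf(\GG)$ with $\GG$ a compact matrix quantum group?
\item If such a factor is of type $\mathrm{III}$, must its flow of weights be a translation flow on a compact group?
\end{enumerate}
\end{questions}

\end{document}
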